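\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathtt d}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\BB}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title[Optimal Harnack inequalities forward and backward in time]
{Optimal Harnack Inequalities Forward and Backward in Time for Nonlocal Doubly Nonlinear Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

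\begin{abstract}
For nonlocal doubly nonlinear parabolic equations with kernels measurable in space and time, and for all $p>1$ and $0<q<\frac{N(p-1)}{(N-sp)_+}$, we determine, up to a constant factor, the best lower bound for $u(x,t)$ in terms of $u(x_o,t_o)$, for either order of the two times. Forward in time, the bound contains the Harnack inequality without time gap of Cassanello, De Filippis and Stanko. Backward in time, it requires only a condition on the distant values of $u$. This condition is void for global solutions, which therefore satisfy a time-insensitive Harnack inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns nonnegative weak solutions of
\begin{equation}\label{pde}
\partial_tu^q-\mathcal L^s_{K,p}u=0\qquad\text{in }\Omega\times(0,T),
\end{equation}
where $\Omega\subset\R^N$ is open, $N\ge2$, $s\in(0,1)$, $p>1$, $q>0$ and
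\[
\mathcal L^s_{K,p}u(x,t):=2\,\mathrm{P.V.}\int_{\R^N}|u(y,t)-u(x,t)|^{p-2}\big(u(y,t)-u(x,t)\big)K(x,y,t)\,dy.
\]
The kernel is measurable, symmetric in $(x,y)$, and satisfies
\begin{equation}\label{ker}
\mathtt L^{-1}\le|x-y|^{N+sp}K(x,y,t)\le\mathtt L .
\end{equation}
Solutions are always locally bounded and nonnegative in the whole space; see Definition~\ref{def}. They are called \emph{global} if $\Omega=\R^N$. We set
\[
\mu:=q+1-p,\qquad\Lambda_m:=spm-N\mu,
\]
and we assume
\begin{equation}\label{range}
\Lambda_q>0,\qquad\text{that is,}\qquad q<\frac{N(p-1)}{(N-sp)_+}.
\end{equation}
This range covers slow diffusion ($\mu<0$), the Trudinger equation ($\mu=0$) and supercritical fast diffusion ($\mu>0$).

Under \eqref{range}, and for time-independent kernels, Cassanello, De Filippis and Stanko \cite[Theorem~1.1]{CDS} bound the supremum of a continuous solution over a past intrinsic cylinder by a multiple of its infimum over the adjacent future cylinder. They also show by an example that the two cylinders cannot be interchanged. This leaves two questions. How does the Harnack constant depend on the relative position of two arbitrary points? And when is a comparison backward in time possible?

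To answer both, we introduce
\[
\Psi(\xi):=\begin{cases}
(1+\xi)^{-\frac{N+sp}q},&\Lambda_{p-1}>0,\\
(1+\xi)^{-\frac{sp}\mu}\log^{\frac1\mu}(2+\xi),&\Lambda_{p-1}=0,\\
(1+\xi)^{-\frac{sp}\mu},&\Lambda_{p-1}<0,
\end{cases}
\qquad
\gamma:=\begin{cases}
1/q,&\mu\le0,\\
sp/\Lambda_q,&\mu>0,\ \Lambda_{p-1}>0,\\
1/\mu,&\Lambda_{p-1}\le0.
\end{cases}
\]
Note that $\mu\le0$ implies $\Lambda_{p-1}>0$. With the Barenblatt-type function
$\BB(\xi,\tau):=\tau^{-N/\Lambda_q}\Psi(\xi\tau^{-q/\Lambda_q})$, we define the \emph{Harnack profile}
\[
\HH(\xi,\tau):=\begin{cases}
\BB(\xi,\tau),&\tau\ge1,\\[2pt]
\tau^\gamma\,\Psi(\xi),&\tau<1,\ \Lambda_{p-1}\ne0,\\[2pt]
\tau^\gamma\min\big\{1,(1+\xi)^{-sp}\log\frac{2+\xi}\tau\big\}^{1/\mu},&\tau<1,\ \Lambda_{p-1}=0.
\end{cases}
\]

\begin{theorem}[Two-point Harnack inequality]\label{main}
Assume \eqref{ker} and \eqref{range}. There are constants $\mathfrak a,\mathfrak c>1$ and $\mathfrak m\in(0,1)$, depending only on the data, with the following property. Let $0<R\le\infty$, let $u$ be a solution in $B_R(x_o)\times(0,T)$, and let $t_o,t\in(0,T)$. Let $0<u_o\le u(x_o,t_o)$, set $\rho:=(t_ou_o^{-\mu})^{1/sp}$, and let $x$ satisfy
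\begin{equation}\label{room}
\mathfrak a\big(|x-x_o|+\rho\max\{1,t/t_o\}^{q/\Lambda_q}\big)\le R .
\end{equation}
If $t<t_o$ and $R<\infty$, assume also that
\begin{equation}\label{tail}
\int_{t/2}^{t_o}\int_{\R^N\setminus B_{R/2}(x_o)}\frac{u^{p-1}(y,t')}{|y-x_o|^{N+sp}}\,dy\,dt'\le\mathfrak m\,u_o^q .
\end{equation}
Then
\begin{equation}\label{harnack}
u(x,t)\ge\frac{u_o}{\mathfrak c}\,\HH\Big(\frac{|x-x_o|}\rho,\frac t{t_o}\Big).
\end{equation}
In particular, a global solution satisfies \eqref{harnack} for every pair of points.
\end{theorem}

The profile cannot be improved at any value of its arguments.

\begin{theorem}[Sharpness]\label{sharp}
Assume \eqref{range}, and let $K$ be any time-independent kernel satisfying \eqref{ker}. There are a constant $\mathfrak c$, depending only on the data, and a global solution $U$ in $\R^N\times(0,\infty)$ such that
\begin{equation}\label{bar}
\mathfrak c^{-1}\BB(|x|,t)\le U(x,t)\le\mathfrak c\,\BB(|x|,t)\qquad\text{for }t\ge1 .
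\end{equation}
Moreover, for all $\xi\ge0$ and $\tau>0$ there are points $(x_o,t_o)$ and $(x,t)$ with $u_o:=U(x_o,t_o)>0$, $|x-x_o|=\xi(t_ou_o^{-\mu})^{1/sp}$, $t=\tau t_o$ and
\[
U(x,t)\le\mathfrak c\,u_o\,\HH(\xi,\tau).
\]
\end{theorem}

On intrinsic cylinders, Theorem~\ref{main} takes the following form.

\begin{corollary}\label{cor}
Assume \eqref{ker} and \eqref{range}. There are $\mathfrak s\in(0,1)$ and $\mathfrak a,\mathfrak c>1$, depending only on the data, such that the following holds. Let $u$ be a solution of \eqref{pde}, $u_o:=u(x_o,t_o)>0$, $\varrho>0$ and $\theta:=u_o^\mu\varrho^{sp}$. Suppose that $B_{16\varrho}(x_o)\times[t_o-\mathfrak a\theta,t_o+\mathfrak a\theta]\Subset\Omega\times(0,T)$, and put
\[
Q^-:=B_\varrho(x_o)\times(t_o-\mathfrak s\theta,t_o],\qquad Q^+:=B_\varrho(x_o)\times[t_o,t_o+\mathfrak s\theta).
\]
\begin{enumerate}
\item[(i)] We have $\sup_{Q^-}u\le\mathfrak c\inf_{Q^+}u$.
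\item[(ii)] If $u$ is global, then $\sup_{Q^-\cup Q^+}u\le\mathfrak c\inf_{Q^-\cup Q^+}u$. Moreover, for all $x\in\R^N$ and $0<t\le t'<T$,
\[
\mathfrak c^{-1}(t/t')^{\gamma}\,u(x,t')\le u(x,t)\le\mathfrak c\,(t'/t)^{N/\Lambda_q}\,u(x,t').
\]
\end{enumerate}
\end{corollary}

Part (i) recovers \cite[Theorem~1.1]{CDS}, without continuity and for time-dependent kernels, which \cite{CDS} allows only when $\Lambda_{p-1}>0$. The main new points are the backward inequality and the optimal profile.

\begin{remark}[The hypotheses]
Condition \eqref{tail} cannot be dropped, and $\mathfrak m$ cannot be taken arbitrarily large. Indeed, the solutions in \cite[Section~5]{CDS} equal $e^{kt}$ in $B_{16}$, while their tails over the past stay bounded as $k\to\infty$. The range \eqref{range} is necessary even for global solutions; see Remark~\ref{rem:range}. We do not treat solutions that change sign outside $\Omega$, and we do not track the constants as $s\to1$.
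\end{remark}

We outline the proof, which uses no comparison principle. From \cite{CDS} we borrow one positivity estimate, recalled in Lemma~\ref{low}. We combine it with a bound for the earlier mass of a solution and with two supremum estimates, and this gives the forward inequality. The backward inequality needs different arguments in the two regimes. For $\mu\le0$ we show that a weighted $L^{p-1}$ norm is almost nonincreasing in time. For $\mu>0$ we let $\Gamma$ be the best constant in an inequality $u\le\Gamma W$, where the majorant $W$ is built from earlier values of $u$. We then prove $\Gamma^q\le C(1+\Gamma^{p-1})$, which bounds $\Gamma$ because $q>p-1$. This requires a supremum estimate for $u^q$ that is linear in the tail, which is Lemma~\ref{upfast}.

We now turn to earlier work. For linear equations, Kassmann and Weidner \cite{KW} proved the parabolic Harnack inequality using time-dependent truncation levels. Liao and Weidner \cite{LW} showed that it is time-insensitive for global solutions but not for local ones. Corollary~\ref{cor}(ii) is the nonlinear counterpart of their theorem. Two-point bounds for the fractional heat equation, based on its representation formula, appear in \cite{BSV,DS}. For $q=1$ and $p>2$, Liao \cite{Liao} obtained intrinsic Harnack and representation estimates, and Prasad \cite{Pra} a Harnack inequality with no forward gap. For doubly nonlinear equations, see \cite{CN} for $\mu=0$, \cite{SSY1,SSY2} for inequalities with a time gap, and \cite{SZ} for integral Harnack estimates.

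Barenblatt-type bounds for the model operators were studied by Bonforte and V\'azquez \cite{BV} for $p=2$ and by V\'azquez \cite{V1,V2} for $q=1$. The three regimes of $\Psi$ come from that theory. Matching bounds at $\Lambda_{p-1}=0$ were left open in \cite{V2}, and \eqref{bar} includes this exponent. In the local theory, the closest analogue of the forward part of \eqref{harnack} is the subpotential lower bound of \cite{DGV}. The exponent $\gamma=1/\mu$ is that of the B\'enilan--Crandall inequality \cite{BC}, whose proof by scaling and comparison is not available for time-dependent kernels.

Section~\ref{s2} fixes the notation and the energy inequalities. Section~\ref{s3} contains the positivity and supremum estimates. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{s4}, and Theorem~\ref{sharp} in Section~\ref{s5}.

\section{Preliminaries}\label{s2}

\subsection*{Notation}
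The data are $N,s,p,q,\mathtt L$. The letters $C,c$ denote positive constants that depend only on the data, unless stated otherwise, and $\approx$ means comparability up to such constants. We write $\dd:=N+sp$, so that
\[
\Lambda_{p-1}=spq-\dd\mu=\Lambda_q-sp\mu .
\]
The function $\Psi$ is comparable to a nonincreasing function, and $\Psi(2\xi)\approx\Psi(\xi)$. The intrinsic radius of a level $k$ and a time length $\theta$ is
\begin{equation}\label{rad}
\varrho(k,\theta):=(\theta k^{-\mu})^{1/sp},\qquad\text{so that}\qquad k^m\varrho(k,\theta)^N=k^{\Lambda_m/sp}\theta^{N/sp}.
\end{equation}
For $f\ge0$ we set
\[
\PP_r[f](x):=\int_{\R^N}\frac{f^{p-1}(y)}{(r+|x-y|)^{\dd}}\,dy .
\]
The quantity $\PP_r$ is nonincreasing in $r$, the quantity $r^\dd\PP_r$ is nondecreasing, and $\PP_r[1]=Cr^{-sp}$. For a given $u$ we abbreviate
\[
\PP_r(x,t):=\PP_r[u(\cdot,t)](x),\qquad\PP(t):=\PP_1(0,t),\qquad\TT_R(t):=\int_{|y|>R/2}\frac{u^{p-1}(y,t)}{|y|^{\dd}}\,dy .
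\]
We also use the cut-off function $\phi_R(x):=\min\{1,(3-4|x|/R)_+\}$ and the seminorm $[f]^p:=\iint|f(x)-f(y)|^p|x-y|^{-\dd}\,dx\,dy$.

\begin{definition}\label{def}
A \emph{solution} in $\Omega\times(0,T)$ is a measurable function $u:\R^N\times(0,T)\to[0,\infty)$ with
\[
u\in C_{\rm loc}\big(0,T;L^{q+1}_{\rm loc}(\Omega)\big)\cap L^p_{\rm loc}\big(0,T;W^{s,p}_{\rm loc}(\Omega)\big)\cap L^\infty_{\rm loc}(\Omega\times(0,T)),\qquad\PP\in L^1_{\rm loc}(0,T),
\]
such that
\[
\int u^q\varphi\,dx\Big|_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\!\int u^q\partial_t\varphi\,dx\,dt
+\int_{t_1}^{t_2}\!\!\iint|u(x)-u(y)|^{p-2}(u(x)-u(y))(\varphi(x)-\varphi(y))K\,dx\,dy\,dt=0
\]
for all $[t_1,t_2]\subset(0,T)$, $D\Subset\Omega$ and $\varphi\in L^p(t_1,t_2;W^{s,p}_0(D))\cap W^{1,q+1}(t_1,t_2;L^{q+1}(D))$. A solution \emph{on} a compact cylinder is a solution in a neighbourhood of it.
\end{definition}

Let $u_*(x,t)$ and $u^*(x,t)$ be the limits, as $r\downarrow0$, of the essential infimum and supremum of $u$ over $B_r(x)\times(t-r,t)$. By continuity in time, $u_*\le u\le u^*$ almost everywhere on each time slice of $\Omega\times(0,T)$. We fix any representative for which these inequalities hold everywhere; a continuous solution is such a representative. A bound by a continuous function that holds almost everywhere in $B\times(t_1,t_2)$ then holds everywhere in $B\times(t_1,t_2]$.

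If $r=\varrho(k,\theta)$, then $k^{-1}u(x_o+rx,t_o+\theta t)$ solves an equation of the same class. Under this rescaling, time integrals of $\PP_r$ and $\TT_R$ scale like $k^q$.

\subsection*{Useful results}
We start with the chain rule of Alt and Luckhaus \cite{AL}, with moving levels as in \cite{KW}.

\begin{lemma}\label{chain}
Let $u$ be a solution, let $\zeta\ge0$ be Lipschitz with compact support in $\Omega$, and let $\psi\ge0$ be monotone and locally Lipschitz. Let either $\kappa\equiv0$, or $\kappa(t)>0$ be absolutely continuous and $\psi=0$ on $(-\infty,0]$. Put $G:=q\int_0^uv^{q-1}\psi(v-\kappa)\,dv$ and $\varphi:=\zeta^p\psi(u-\kappa)$. Then
\[
\int\zeta^pG\,dx\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big(\mathcal I+\kappa'\int\zeta^p\partial_\kappa G\,dx\Big)dt,
\]
where
\[
\mathcal I:=2\iint_{\{u(x)>u(y)\}}(u(x)-u(y))^{p-1}\big(\varphi(y)-\varphi(x)\big)K\,dx\,dy .
\]
\end{lemma}

\begin{proof}
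Let $\kappa$ be constant. By monotonicity, $G(t+h)-G(t)$ lies between the products of $u^q(t+h)-u^q(t)$ with $\psi(u(t)-\kappa)$ and with $\psi(u(t+h)-\kappa)$. Use the equation on $(t,t+h)$ with the bounded test functions $\varphi(\cdot,t)$ and $\varphi(\cdot,t+h)$, divide by $h$, integrate in $t$ and let $h\to0$.

In general, freeze $\kappa$ on the intervals of a partition and refine the partition. The test functions converge uniformly and stay bounded in $L^p(t_1,t_2;W^{s,p})$, so the terms $\int\mathcal I\,dt$ converge. The jumps of $G$ at the nodes produce the last term, since $\partial_\kappa G$ is continuous in $(u,\kappa)$ and $u$ is continuous in time with values in $L^{q+1}_{\rm loc}$.
\end{proof}

For $a,b\ge0$ and $\psi_1>\psi_2\ge0$ we have
\begin{equation}\label{alg}
a^p\psi_1-b^p\psi_2\ge\tfrac12\max\{a,b\}^p(\psi_1-\psi_2)-C\,\mathbf 1_{\{b>a\}}\frac{\psi_1^p\,(b-a)^p}{(\psi_1-\psi_2)^{p-1}} .
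\end{equation}
This is clear if $a\ge b$. Otherwise the left-hand side is at least $b^p(\psi_1-\psi_2)-pb^{p-1}(b-a)\psi_1$, and Young's inequality applies. Next, since $\int_{\R^N\setminus E}|x-y|^{-\dd}dy\ge c|E|^{-sp/N}$ for every set $E$ of finite measure,
\begin{equation}\label{fk}
\int|f|^p\,dx\le C\,|\{f\ne0\}|^{\frac{sp}N}[f]^p .
\end{equation}

\begin{lemma}[Energy estimate]\label{energy}
In Lemma~\ref{chain}, let $\overline B_1\subset\Omega$, $\frac14\le r<r'\le1$ and $h:=r'-r$. Let $\zeta=1$ in $B_r$, $\zeta=0$ outside $B_{r+h/2}$ and $|\nabla\zeta|\le2/h$. Let $\psi$ vanish on $(-\infty,0]$ and be $C^1$ and concave on $[0,\infty)$, with $\psi'>0$ there. Then $w:=(u-\kappa)_+$ satisfies
\begin{align*}
\mathcal I\le{}&-c\iint_{B_r\times B_r}\frac{|w(x)-w(y)|^{p-1}|\psi(w(x))-\psi(w(y))|}{|x-y|^\dd}\,dx\,dy\\
&+\frac C{h^p}\int_{B_{r'}}\frac{\psi(w)^p}{\psi'(w)^{p-1}}\,dx
+C\int\varphi(y)\int_{\R^N\setminus B_{r'}}\frac{w^{p-1}(x)}{|x-y|^\dd}\,dx\,dy .
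\end{align*}
\end{lemma}

\begin{proof}
Replacing $u(x)-u(y)$ by $w(x)-w(y)$ can only increase the integrand of $\mathcal I$. For $x,y\in B_{r'}$ use \eqref{alg} together with $\psi(w(x))-\psi(w(y))\ge\psi'(w(x))(w(x)-w(y))$. Pairs with $y\notin B_{r'}$ give a nonpositive contribution, and the remaining pairs give the last term.
\end{proof}

\section{Positivity and supremum estimates}\label{s3}

\begin{lemma}[Positivity estimate]\label{low}
There is $A\ge8$, depending only on the data, with the following property. If $u$ is a solution on $\overline B_{Ar}(x)\times[t-\theta,t]$, $r\ge\varrho(k,\theta)$ and $\int_{t-\theta}^t\PP_r(x,\tau)\,d\tau\ge Ak^q$, then $u(\cdot,t)\ge k$ in $B_r(x)$.
\end{lemma}

\begin{proof}
We use \cite[Lemma~3.2]{CDS}, which allows time-dependent kernels. For globally nonnegative solutions it states the following. There is $c_0>0$, and for every $\eta>0$ there is $\delta\in(0,1)$, such that every solution on $\overline B_4\times[0,S]$ with $S\le\delta$ satisfies
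\[
u^q(x,t)\ge\min\Big\{2^q,\,c_0\int_0^t\PP\,d\tau\Big\}-\eta\qquad\text{a.e. in }B_1\times(0,S).
\]
Take $\eta=2^q-1$ and rescale with level $k$ and radius $\delta^{-1/sp}r$.
\end{proof}

The next lemma is a weak Harnack inequality in the spirit of \cite{Kuusi}.

\begin{lemma}[Mass estimate]\label{mass}
There is $c_*\in(0,1)$, depending only on the data, with the following property. Let $r=\varrho(k,\theta)$ and let $u$ be a solution on $\overline B_{Ar}(x)\times[t-\theta,t]$. If $u(x_1,t)\le c_*k$ for some $x_1\in B_r(x)$, then
\[
\fint_{B_r(x)}u^q(y,t-\theta)\,dy+\int_{t-\theta}^t\PP_r(x,\tau)\,d\tau\le Ck^q .
\]
\end{lemma}

\begin{proof}
Normalize $x=0$ and $k=r=\theta=t=1$, and let $c_*\le\frac12$. Lemma~\ref{low} gives $\int_0^1\PP\,dt\le A$. Applied with level $2c_*$ and time length $\frac12\min\{1,(2c_*)^\mu\}$, it also gives a time $t'\in(\frac12,1)$ with
\begin{equation}\label{tprime}
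\PP(t')\le Cc_*^{\min\{q,p-1\}} .
\end{equation}
By \eqref{range} we can fix $\eps\in(0,\min\{1,q\})$ such that, with $\alpha:=q-\eps$,
\[
m:=p-1-\eps+\frac{sp\,\alpha}N>\max\{q,(1+\eps)(p-1)\}.
\]

\emph{Step 1: A measure estimate.} For $\lambda\ge1$ put
\[
\psi(u):=(1+u)^{-\eps}\min\{1,(2-u/\lambda)_+\},\qquad V_\lambda:=1+\min\{u,\lambda\}^\alpha,\qquad z:=\min\{1,(2u/\lambda-1)_+\}.
\]
We use Lemma~\ref{chain} with $\kappa=0$, so that $1+G\approx V_\lambda$. Let $0\le\zeta\le1$ be supported in $\overline B_5$, with Lipschitz constant $D\ge1$. If $u(x)>u(y)$, then
\[
\psi(u(y))-\psi(u(x))\ge\eps\,\psi(u(y))\,\frac{u(x)-u(y)}{1+u(x)} .
\]
Hence, by \eqref{alg}, the integrand of $\mathcal I$ is at least $K$ times
\[
c\lambda^{p-1-\eps}\max\{\zeta(x),\zeta(y)\}^p|z(x)-z(y)|^p-C(1+u(x))^{p-1}(\zeta(x)-\zeta(y))_+^p .
\]
To check the first term, note that $z(x)>z(y)$ forces $u(y)<\lambda$, and distinguish $u(x)\le2\lambda$ from $u(x)>2\lambda$. Since $\lambda^{p-1}z^p\le Cu^{p-1}$ and $\int_0^1\PP\,dt\le A$, we obtain for $0\le t_1<t_2\le1$
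\begin{equation}\label{ent}
\int\zeta^pV_\lambda(t_1)\,dx+\lambda^{p-1-\eps}\int_{t_1}^{t_2}[\zeta z]^p\,dt\le C\int\zeta^pV_\lambda(t_2)\,dx+CD^p .
\end{equation}

Let $Q(r):=B_r\times(0,r/8)$ and $2\le r<r'\le4$. Choose $t_2\in(r/8,r'/8)$ at which $\int_{B_{r'}}V_\lambda\,dx$ does not exceed its mean over this interval. Apply \eqref{ent} first with a cut-off function between $B_{(r+r')/2}$ and $B_{r'}$, and then with a cut-off function $\zeta$ between $B_r$ and $B_{(r+r')/2}$. This gives
\[
\lambda^\alpha\sup_{t<r/8}|\{\zeta z(\cdot,t)>0\}|+\lambda^{p-1-\eps}\int_0^{r/8}[\zeta z]^p\,dt\le\frac C{(r'-r)^C}\iint_{Q(r')}V_\lambda .
\]
As $z=1$ on $\{u>\lambda\}$, inequality \eqref{fk} yields
\begin{equation}\label{meas}
|\{u>\lambda\}\cap Q(r)|\le\frac{C\lambda^{-m}}{(r'-r)^C}\Big(\iint_{Q(r')}V_\lambda\Big)^{1+\frac{sp}N}.
\end{equation}

\emph{Step 2: Iteration over the levels.} Let $\lambda_j:=L^j\lambda_0$ and $X_j:=\iint_{Q(3+2^{-j})}V_{\lambda_j}$. By \eqref{ent} with $t_2=t'$ we have $X_0\le C_1(1+\lambda_0^\alpha\PP(t'))$, where $C_1$ depends only on the data. By \eqref{meas},
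\[
X_{j+1}\le X_j+CL^\alpha\lambda_0^{\alpha-m}\big(2^CL^{\alpha-m}\big)^jX_j^{1+\frac{sp}N}.
\]
Fix $L>1$ with $2^CL^{\alpha-m}\le\frac12$. Then fix $\lambda_0$ so large that $X_0\le2C_1$ implies $X_j\le4C_1$ for all $j$. Finally, use \eqref{tprime} to fix $c_*$ so that $\lambda_0^\alpha\PP(t')\le1$. It follows that $\iint_{Q(3)}u^\alpha\le4C_1$. Now \eqref{meas} gives $|\{u>\lambda\}\cap Q(2)|\le C\lambda^{-m}$ for all $\lambda\ge1$, and therefore
\begin{equation}\label{high}
\iint_{Q(2)}\big(u^q+(1+u)^{(1+\eps)(p-1)}\big)\le C .
\end{equation}

\emph{Step 3: The initial mass.} Use Lemma~\ref{chain} with $\psi(u)=1+(1+u)^{-\eps}$, for which $G\approx u^q$, and with a cut-off function between $B_1$ and $B_2$. For $u(x)>u(y)$ we have $\psi(u(y))-\psi(u(x))\ge\eps(1+u(x))^{-1-\eps}(u(x)-u(y))$. So \eqref{alg} gives, for $0<t<\frac14$,
\[
\int_{B_1}u^q(y,0)\,dy\le C\int_{B_2}u^q(y,t)\,dy+C\iint_{Q(2)}(1+u)^{(1+\eps)(p-1)} .
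\]
Average over $t$ and use \eqref{high}.
\end{proof}

Both supremum estimates rest on a De Giorgi iteration followed by a point selection. For $q=1$, compare \cite[Lemma~3.1]{Liao} and the point-to-moment estimate in \cite{Pra}.

\begin{lemma}\label{pick}
There is $\nu>0$, and for every $\beta>\max\{0,\mu/sp\}$ there is $k_0\ge1$, with the following property. Put $r_k:=k^{-\beta}$ and $\theta_k:=k^{\mu-sp\beta}$. Let $u$ be a solution on $\overline B_1\times[0,1]$ and let $k_1\ge k_0$. If
\[
\int_{t-\theta_k}^t\PP_{r_k}\big[(u(\cdot,\tau)-\tfrac k2)_+\big](x)\,d\tau\le\nu k^q\qquad\text{for all }k\ge k_1,\ (x,t)\in B_{1/8}\times(\tfrac12,1],
\]
then $u(0,1)\le k_1$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Put $Z(t):=\PP_1[(u(\cdot,t)-\frac12)_+](0)$. We claim that, for small $\nu$, the bounds $u\le2$ in $B_1\times(0,1]$ and $\int_0^1Z\,dt\le\nu$ imply $u(0,1)\le1$. Set
\[
\kappa_n(t):=\tfrac34-2^{-n-3}+C_0\int_0^tZ\,d\tau,\qquad\rho_n:=\tfrac12+2^{-n-1},\qquad w_n:=(u-\kappa_n)_+,
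\]
and $A_n:=\{w_n>0\}\cap\big(B_{\rho_n}\times(1-\rho_n,1)\big)$. We require $C_0\nu\le\frac14$, so that $\frac58\le\kappa_n\le1$ and $|A_0|\le C\nu$.

Apply Lemmas~\ref{chain} and~\ref{energy} with $\psi(w)=w_+$, $\kappa=\kappa_n$, $r=\rho_{n+1}$ and $r'=\rho_n$. In $B_1$ we have $G\approx w_n^2$ and $-\partial_\kappa G\approx w_n$. The last term in Lemma~\ref{energy} is at most $(C^{n+1}+CZ)\int\zeta^pw_n\,dx$. The part containing $Z$ is absorbed by the term with $\kappa_n'$ once $C_0$ is large. Choosing the initial time in $(1-\rho_n,1-\rho_{n+1})$ by averaging, we get
\[
\sup_{1-\rho_{n+1}<t<1}\int_{B_{\rho_{n+1}}}w_n^2\,dx+\int_{1-\rho_{n+1}}^1\iint_{B_{\rho_{n+1}}^2}\frac{|w_n(x)-w_n(y)|^p}{|x-y|^\dd}\,dx\,dy\,dt\le C^{n+1}|A_n| .
\]
Let $\eta$ be a cut-off function between $B_{\rho_{n+2}}$ and $B_{(\rho_{n+1}+\rho_{n+2})/2}$, and put $f:=\eta w_{n+1}$. For $t>1-\rho_{n+1}$ the set $\{f(\cdot,t)\ne0\}$ has measure at most $C^{n+1}|A_n|$. The integral of $[f]^p$ over these times obeys the same bound, and $f\ge2^{-n-5}$ on $A_{n+2}$. By \eqref{fk}, $|A_{n+2}|\le C^{n+1}|A_n|^{1+sp/N}$. Thus $|A_n|\to0$ if $\nu$ is small, and the claim follows.

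\emph{Step 2.} Choose $k_0$ such that $\sum_{j\ge0}r_{2^jk_0}<\frac18$ and $\sum_{j\ge0}\theta_{2^jk_0}<\frac12$. Suppose that $u(x,t)>k\ge k_1$ at a point of $B_{1/8}\times(\frac12,1]$. Since $r_k=\varrho(k,\theta_k)$, Step~1 shows after rescaling that $u>2k$ somewhere in $B_{r_k}(x)\times(t-\theta_k,t]$. If $u(0,1)>k_1$, we can repeat this indefinitely within $B_{1/8}\times(\frac12,1]$, which contradicts local boundedness.
\end{proof}

\begin{lemma}\label{upslow}
Let $\Lambda_{p-1}>0$. After enlarging $A$, the following holds. If $r=\varrho(k,\theta)$, $u$ is a solution on $\overline B_{Ar}(x)\times[t-\theta,t]$ and $u(x,t)\ge k$, then $\int_{t-\theta}^t\PP_r(x,\tau)\,d\tau\ge k^q/A$.
\end{lemma}

\begin{proof}
The exponent $\beta=q/\dd$ is admissible in Lemma~\ref{pick}, and $\PP_{r_k}(x,t)\le Ck^q\PP(t)$ for $x\in B_{1/8}$. Hence $\int_0^1\PP\,dt\le\nu/C$ implies $u(0,1)\le k_0$. Rescale with level $k/(2k_0)$ and time length $\theta$. The corresponding radius is a fixed multiple of $r$.
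\end{proof}

The next estimate should be compared with \cite[Theorem~1.7]{SZ}, where the tail enters the bound for $u^q$ with the power $spq/\Lambda_q>1$.

\begin{lemma}\label{upfast}
Let $\mu>0$ and $r=\varrho(k,\theta)$, and let $u$ be a solution on $\overline B_r(x)\times[t-\theta,t]$. Then
\[
u^q(x,t)\le Ck^q\Big(1+k^{-q}\fint_{B_r(x)}u^q(y,t-\theta)\,dy\Big)^C+C\int_{t-\theta}^t\PP_r(x,\tau)\,d\tau .
\]
\end{lemma}

\begin{proof}
Normalize $x=0$ and $k=r=\theta=t=1$, which frees the letters $k$ and $r$. Put
\[
X:=\int_{B_1}u^q(y,0)\,dy,\qquad Y:=\int_0^1\PP\,dt,\qquad E(r,k):=\sup_{0\le t\le1}\int_{B_r\cap\{u>k\}}u^q\,dy .
\]
Let $\frac14\le r<r'\le1$, $h:=r'-r$ and $k^q\ge1+C_0h^{-\dd}Y$. We use Lemmas~\ref{chain} and~\ref{energy} with
\[
\psi(w):=1-(1+w_+/k)^{-\frac\mu{p-1}},\qquad\kappa(t):=k+C_0k^{1-q}h^{-\dd}\int_0^t\PP\,d\tau\in[k,2k].
\]
Then $G\le u^q$, and $G\ge cu^q$ on $\{u>3k\}$. Moreover,
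\[
-\partial_\kappa G\ge ck^{q-1}\psi(w),\qquad\frac{\psi(w)^p}{\psi'(w)^{p-1}}\le Ck^{-\mu}u^q\mathbf 1_{\{u>k\}} .
\]
The last term in Lemma~\ref{energy} is at most $Ch^{-\dd}\PP\int\varphi\,dy$, so it is absorbed by the term with $\kappa'$ once $C_0$ is large. Therefore
\begin{equation}\label{exc}
E(r,3k)\le CX+Ch^{-p}k^{-\mu}E(r',k).
\end{equation}

First choose $k^q=Ch^{-C}(1+Y)$, with constants so large that \eqref{exc} implies
\[
E(r,0)\le\tfrac12E(r',0)+CX+Ch^{-C}(1+Y).
\]
The standard iteration over the radii \cite[Lemma~6.1]{Giusti} gives $E(\frac12,0)\le C(1+X+Y)$.

Next fix an integer $n\ge q/\mu$. Apply \eqref{exc} $n$ times with $h=\frac1{4n}$ and levels $k,3k,\dots,3^{n-1}k$, where $k^q=C(1+X+Y)$. With $k_2:=3^nk$ we find
\[
E(\tfrac14,k_2)\le CX+Ck^{q-n\mu}\le C(1+X).
\]
Thus the mass above the level $k_2$ is bounded independently of $Y$.

Finally, by \eqref{range} we can fix $\beta\in(\mu/sp,q/N)$. Let $k\ge\max\{k_0,2k_2\}$ and $(x,t)\in B_{1/8}\times(\frac12,1]$. H\"older's inequality on $B_{1/4}$ gives
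\[
\int_{t-\theta_k}^t\PP_{r_k}\big[(u-\tfrac k2)_+\big](x)\,d\tau\le CY+Ck^q\big((1+X)k^{N\beta-q}\big)^{\frac{p-1}q}.
\]
The right-hand side is at most $\nu k^q$ as soon as $k^q\ge C(1+X)^C+CY$, and Lemma~\ref{pick} concludes the proof.
\end{proof}

\section{Harnack inequalities}\label{s4}

We begin with the forward estimates, in normalized form.

\begin{lemma}\label{fwd}
There is $\mathfrak a_0$, depending only on the data, with the following property. Let $u$ be a solution in $B_R\times(0,T)$ with $u(0,1)\ge1$. Let $1\le t<T$ and $R\ge\mathfrak a_0(|x|+t^{q/\Lambda_q})$.
\begin{enumerate}
\item[(a)] If $t\le2$, then $u(x,t)\ge c(1+|x|)^{-\dd/q}$ when $\Lambda_{p-1}>0$, and $u(x,t)\ge c(1+|x|)^{-sp/\mu}$ when $\Lambda_{p-1}\le0$.
\item[(b)] We have $u(0,t)\ge ct^{-N/\Lambda_q}$.
\item[(c)] If $\Lambda_{p-1}=0$ and $t=2$, then $u(x,2)\ge c\Psi(|x|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
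All balls used below have radius at most $C(|x|+t^{q/\Lambda_q})$, and this determines $\mathfrak a_0$.

(a) Let $r:=R_0(1+|x|)$ with $R_0$ large, and let $\theta:=t-\frac12$. If $\Lambda_{p-1}>0$, Lemma~\ref{upslow} gives $\int_{1/2}^1\PP\,d\tau\ge c$, and hence $\int_{1/2}^t\PP_r(0,\tau)\,d\tau\ge Ak^q$ with $k^q=cr^{-\dd}$. Since $\dd\mu<spq$, we have $\varrho(k,\theta)\le r$ for large $R_0$, and Lemma~\ref{low} applies.

If $\Lambda_{p-1}\le0$, put $k:=(\theta r^{-sp})^{1/\mu}$ and suppose that $u(x,t)\le c_*k$. Lemma~\ref{mass} on $[\frac12,t]$, followed by Lemma~\ref{upfast} on $[\frac12,1]$, gives $u(0,1)\le Cr^{-sp/\mu}$. This is impossible for large $R_0$.

(b) By (a) we may assume $t\ge2$, and we know that $u(\cdot,1)\ge c$ in $B_1$. Put $\theta:=t-1$, $k:=\eta\theta^{-N/\Lambda_q}$ and $r:=\varrho(k,\theta)$. If $u(0,t)\le c_*k$, then Lemma~\ref{mass} and \eqref{rad} give
\[
c\le Ck^q\max\{1,r^N\}\le C\max\{\eta^q,\eta^{\Lambda_q/sp}\},
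\]
which is false for small $\eta$.

(c) Here $sp(p-1)/\mu=N$ and $spq/\mu=\dd$. By (a) we may assume $L:=\log|x|\ge1$. Put $\xi_n:=|x|^{1/2+2^{-n-1}}$ and
\[
m_n:=\inf\big\{|y|^{sp/\mu}u(y,\tau):\ \xi_n\le|y|\le|x|,\ 1+2^{-n}\le\tau\le2\big\}.
\]
By (a), $m_n\ge c_0>0$ for all $n$. Let $(y,\tau)$ belong to the set defining $m_n$. Integrating over the annulus $\xi_{n+1}<|z|<\xi_n$ we get
\[
\int_{\tau-2^{-n-1}}^\tau\PP_{2|y|}(0,\tau')\,d\tau'\ge A\big(M|y|^{-sp/\mu}\big)^q,\qquad M^q:=c\,4^{-n}L\,m_{n+1}^{p-1}.
\]
If $M\ge1$, Lemma~\ref{low} gives $m_n\ge M$. Otherwise $m_n\ge c_0M$. In both cases $m_n^q\ge c\,4^{-n}L\,m_{n+1}^{p-1}$. Since $p-1<q$ and $m_n\ge c_0$, iteration yields $m_0\ge cL^{1/\mu}$.
\end{proof}

The next two lemmas drive the backward inequality. The first one treats slow diffusion and the Trudinger equation. Its high power of the cut-off function is a device of Herrero and Pierre \cite{HP}.

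\begin{lemma}\label{slow}
Let $\mu\le0$. There is $\theta_*\in(0,1)$, depending only on the data, with the following property. If $R\ge1$, $\theta\le\theta_*$, and $u$ is a solution on $\overline B_{7R/8}\times[0,\theta]$ with $\PP(0)\le1$ and $\int_0^\theta\TT_R\,dt\le\theta$, then $\int_0^\theta\PP\,dt\le C\theta$.
\end{lemma}

\begin{proof}
Let $\theta_1\le\theta$ be maximal with $\int_0^{\theta_1}\PP\,dt\le1$. Write $\sigma(y):=1+|y|$ and $\phi:=\phi_R$. We claim that
\begin{equation}\label{supb}
u(y,t)\le k:=C_1\big(\sigma(y)^{sp}/t\big)^{\dd/\Lambda_{p-1}}\qquad\text{in }B_{3R/4}\times(0,\theta_1].
\end{equation}
Indeed, $r:=\varrho(k,t)$ satisfies $(r/\sigma)^{sp}=C_1^{-\mu}(t/\sigma^{sp})^{spq/\Lambda_{p-1}}$. So $Ar\le\sigma/16\le R/8$ if $\theta_*$ is small in terms of $C_1$. Moreover,
\[
\int_0^t\PP_r(y,\tau)\,d\tau\le(\sigma/r)^\dd=C_1^{-\Lambda_{p-1}/sp}k^q ,
\]
and Lemma~\ref{upslow} gives \eqref{supb} for large $C_1$.

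Since $\Lambda_{p-1}=spq+\dd|\mu|$, we can fix $\eps>0$ with $\gamma_1:=(|\mu|+\eps(p-1))\dd/\Lambda_{p-1}<1$. Then we fix $M\ge p$ with $\gamma_2:=\gamma_1M/(M-sp)<1$ and $Mq\ge\dd(p-1)$. We use Lemma~\ref{chain} with $\kappa=0$ and
\[
\psi(u):=(1+u)^{|\mu|}\big(2-(1+u)^{-\eps}\big),\qquad\zeta^p:=\sigma^{-\dd}\phi^M,\qquad E(t):=\int\zeta^p(1+G)\,dx .
\]
Note that $1+G\approx(1+u)^{p-1}$. A pair with $u(x)>u(y)$ contributes positively to $\mathcal I$ only if $\zeta(y)>\zeta(x)$. We split these pairs into two classes.

Suppose first that $|x-y|\le\sigma(y)\phi(y)/16$. Then $\sigma$ and $\phi$ are comparable at $x$ and $y$, and $|\zeta(x)-\zeta(y)|\le C\zeta(x)|x-y|/(\sigma\phi)(x)$. Also,
\[
\psi(u(x))-\psi(u(y))\ge\eps(1+u(x))^{|\mu|-1-\eps}(u(x)-u(y)).
\]
By \eqref{alg} and \eqref{supb}, these pairs contribute at most
\[
C\int\frac{\zeta^p(1+u)^{|\mu|+(1+\eps)(p-1)}}{(\sigma\phi)^{sp}}\,dx\le Ct^{-\gamma_1}\int\sigma^{-\dd}\phi^{M-sp}(1+u)^{p-1}dx\le C\big(1+\PP+t^{-\gamma_2}E\big).
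\]
In the last step we used $t^{-\gamma_1}\phi^{M-sp}\le1+t^{-\gamma_2}\phi^M$.

For the remaining pairs, $|x-y|\ge\phi(y)\sigma(x)/17$. By Young's inequality and the choice of $M$, they contribute at most
\[
C\PP\int\sigma^{-\dd}\phi^{M-\dd}(1+u)^{|\mu|}\,dy\le C\PP\,(1+E).
\]
Altogether $E'\le C(t^{-\gamma_2}+\PP)(1+E)$ on $(0,\theta_1)$, and $E(0)\le C$. Gronwall's lemma gives $E\le C$. As $\PP\le CE+\TT_R$, we obtain $\int_0^{\theta_1}\PP\,dt\le C\theta$. For small $\theta_*$ this is less than $1$, and so $\theta_1=\theta$.
\end{proof}

\begin{lemma}[Majorants in the fast diffusion regime]\label{major}
Let $\mu>0$, $X\ge8A$ and $\theta_0\le1$. Let $u$ be a solution on $\overline B_{7R/8}\times[0,\theta_0]$, and let $W:B_{3R/4}\times(0,\theta_0]\to[0,\infty)$. Suppose that
\begin{equation}\label{hyp}
\fint_{B_r(x)}u^q(y,0)\,dy+\int_0^\theta\PP_r[v(\cdot,\tau)](x)\,d\tau\le Xk^q
\end{equation}
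whenever $k>W(x,\theta)$, $r:=\varrho(k,\theta)\le R/X$, and $v$ is measurable with $0\le v\le W$ in $B_{3R/4}$ and $v=0$ elsewhere. Then
\[
u\le C(X)\,(W+\eps_R)\quad\text{in }B_{R/2}\times(0,\theta_0],\qquad\eps_R:=R^{-\frac{sp}\mu}+\Big(\int_0^{\theta_0}\TT_R\,dt\Big)^{\frac1q}.
\]
\end{lemma}

\begin{proof}
In this proof the constants may depend on $X$. Put $\widetilde W:=W+X^{sp/\mu}\eps_R\,\phi_R^{-\dd/q}$, and let $\Gamma$ be the supremum of $u/\widetilde W$ over $B_{3R/4}\times(0,\theta_0]$. It is finite by local boundedness, and we may assume that it is positive.

Fix $(x,\theta)$ and let $k:=\widetilde W(x,\theta)$, so that $r:=\varrho(k,\theta)\le R/X$. In $D:=\{\phi_R>\phi_R(x)/2\}$ we have $u\le\Gamma(W+Ck)$. Hence $v:=\mathbf 1_D(u/\Gamma-Ck)_+$ is admissible in \eqref{hyp}. For $y\notin D$ we have $|y|>R/2$ and $|x-y|\ge c\,\phi_R(x)|y|$. Consequently,
\[
\int_0^\theta\PP_r(x,\tau)\,d\tau\le C\Gamma^{p-1}\big(Xk^q+\theta r^{-sp}k^{p-1}\big)+C\phi_R(x)^{-\dd}\eps_R^q\le C(1+\Gamma^{p-1})k^q .
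\]
Lemma~\ref{upfast} now gives $u^q(x,\theta)\le C(1+\Gamma^{p-1})k^q$. Taking the supremum, we find $\Gamma^q\le C(1+\Gamma^{p-1})$, and so $\Gamma\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Normalize $x_o=0$ and $t_o=u_o=\rho=1$. If $R=\infty$, replace it by a finite radius so large that \eqref{room} and \eqref{tail} hold. This is possible because $\PP$ is locally integrable. We take $\mathfrak a$ large and $\mathfrak m$ small. In particular, whenever we apply Lemma~\ref{major}, we have $C(X)\eps_R$ as small as we wish.

It suffices to treat $t\le1$. Indeed, for $t>1$ Lemma~\ref{fwd}(b) gives $u(0,t)\ge k:=ct^{-N/\Lambda_q}$, and $\varrho(k,t)\approx t^{q/\Lambda_q}$. The case of equal times, applied at $(0,t)$, then yields $u(x,t)\ge c\BB(|x|,t)$ after enlarging $\mathfrak a$. If $\Lambda_{p-1}\ne0$, the case $t=1$ is Lemma~\ref{fwd}(a).

\medskip
\noindent\emph{Case 1: $\Lambda_{p-1}>0$ and $t<1$.} Put $b:=N\mu_+/\Lambda_q$, so that $1+b=q\gamma$. We shall prove
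\begin{equation}\label{claim}
\PP(t')\ge c\,t^b\qquad\text{for a.e. }t'\in(\tfrac t2,\tfrac{3t}4).
\end{equation}
Assume this for the moment, and let $r:=R_0(1+|x|)$. Then $\int_{t/2}^t\PP_r(0,\tau)\,d\tau\ge Ak^q$ with $k:=c\,t^\gamma r^{-\dd/q}$. Since $\mu\gamma\le1$ and $\dd\mu<spq$, we have $\varrho(k,t/2)\le r$ for large $R_0$. So Lemma~\ref{low} gives \eqref{harnack}.

\emph{Step 1: Proof of \eqref{claim} for $\mu\le0$.} Suppose that $\PP(t')\le\eta$, where $\mathfrak m\le\eta$. Rescale with radius $\ell:=\theta_*^{-1/sp}$ and level $(4\ell^{sp}\eta)^{1/(p-1)}$, which is at most $1$ for small $\eta$. Since $\mu\le0$, the interval $(t',1)$ becomes an interval of length at most $\theta_*$. The hypotheses of Lemma~\ref{slow} hold by \eqref{tail} and $1-t'\ge\frac14$. Scaling back, we find $\int_{t'}^1\PP\,d\tau\le C\eta$. On the other hand, Lemma~\ref{upslow} gives $\int_{3/4}^1\PP\,d\tau\ge c$. This is a contradiction for small $\eta$.

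\emph{Step 2: Proof of \eqref{claim} for $\mu>0$.} We use Lemma~\ref{major} on $[t',1]$, and $\theta$ denotes the time elapsed since $t'$. We may assume $\PP(t')<\infty$. Also $\PP(t')>0$, for otherwise the choice $W=0$ would contradict $u(0,1)\ge1$. Put $f:=u(\cdot,t')$ and $g(\theta):=(1+\theta/t')^b$. Define $r(y,\theta)$ and $W(y,\theta)$ by
\begin{equation}\label{defW}
r^{spq/\mu}\,\PP_r[f](y)=\frac{\theta^{(p-1)/\mu}}{g(\theta)},\qquad W:=(\theta r^{-sp})^{1/\mu}.
\end{equation}
Here $\lambda:=spq/\mu-\dd=\Lambda_{p-1}/\mu$ is positive, so the left-hand side of the first equation increases from $0$ to $\infty$ with $r$. The right-hand side increases with $\theta$, because $(p-1)/\mu-b=q\Lambda_{p-1}/(\mu\Lambda_q)>0$. Thus $r(y,\theta)$ is well defined and increasing in $\theta$, and
\begin{equation}\label{Wid}
W^q=g\,\theta\,\PP_r[f],\qquad W^{p-1}=g\,r^{sp}\,\PP_r[f].
\end{equation}

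Fix $\theta$ and omit it from the notation. If $r(y)\ge r(z)$, then
\[
r(z)^\dd\PP_{r(z)}[f](z)\le\big(1+|y-z|/r(y)\big)^\dd\,r(y)^\dd\PP_{r(y)}[f](y),
\]
and \eqref{defW} gives $(r(y)/r(z))^\lambda\le(1+|y-z|/r(y))^\dd$. Hence, for all $y$ and $z$,
\[
r(y)\le Cr(z)\big(1+|y-z|/r(z)\big)^{\frac\dd{\dd+\lambda}} .
\]
As the exponent is less than $1$, it follows that
\[
r(y)+|y-z|\approx r(z)+|y-z|,\qquad\int\frac{r(y)^{sp}}{(r(z)+|y-z|)^\dd}\,dy\le C .
\]
Let $\bar r\ge r(x)$, and put $a_1:=\bar r+|x-y|$ and $a_2:=r(y)+|y-z|$. As in the 3G inequality of potential theory,
\[
(a_1a_2)^{-\dd}\le2^\dd(\bar r+|x-z|)^{-\dd}\big(a_1^{-\dd}+a_2^{-\dd}\big).
\]
By \eqref{Wid} and Fubini's theorem we obtain
\begin{equation}\label{3G}
\PP_{\bar r}[W](x)=g\int f^{p-1}(z)\int\frac{r(y)^{sp}}{(a_1a_2)^\dd}\,dy\,dz\le Cg\,\PP_{\bar r}[f](x).
\end{equation}

We now verify \eqref{hyp}. Let $k>W(x,\theta)$, so that $r:=\varrho(k,\theta)<\bar r:=r(x,\theta)$. We have $\PP_r\le(\bar r/r)^\dd\PP_{\bar r}$ and $(\bar r/r)^\dd W^q(x,\theta)\le k^q$. Therefore \eqref{Wid}, \eqref{3G} and the monotonicity of $g$ and $r(x,\cdot)$ give
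\begin{equation}\label{both}
\int_0^\theta\PP_r[W(\cdot,\tau)](x)\,d\tau\le Ck^q,\qquad g(\theta)\,\theta\,\PP_r[f](x)\le k^q .
\end{equation}
To bound the mass of $f$, rescale so that $x=0$ and $k=r=\theta=1$. The solution then exists for a time at least $\theta_1:=\min\{1,t'/\theta\}$ before the slice $f$, and \eqref{both} gives $\int_{B_2}f^{p-1}dy\le C\theta_1^b$. Suppose that $f(z)=m\ge1$ for some $z\in B_1$. By Lemma~\ref{fwd}(a), which applies if $X$ is large, $f\ge cm$ in the ball of radius $\varrho(m,\theta_1)\le1$ about $z$. By \eqref{rad}, $m^{\Lambda_{p-1}/sp}\theta_1^{N/sp}\le C\theta_1^b$, that is, $m\le C\theta_1^{-N/\Lambda_q}$. Hence
\[
\int_{B_1}f^q\,dy\le C\theta_1^{-N\mu/\Lambda_q}\int_{B_1}f^{p-1}dy\le C .
\]

So \eqref{hyp} holds with $X$ depending only on the data. Lemma~\ref{major} and $u(0,1)\ge1$ give $W(0,1-t')\ge c$, and thus $r(0,1-t')\le C$. By \eqref{defW}, $\PP(t')\ge c/g(1-t')\ge ct^b$. This proves \eqref{claim}.

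\medskip
\noindent\emph{Case 2: $\Lambda_{p-1}\le0$.} We first show that, for $t<1$,
\begin{equation}\label{bc}
u(y,1)\le C\big(t^{-1/\mu}u(y,t)+\eps_R\big)\qquad\text{for all }y\in B_{R/2}.
\end{equation}
Move the origin of time to $t/2$ and use Lemma~\ref{major} with
\[
W(y,\theta):=c_*^{-1}\inf_{0<h\le\theta}(\theta/h)^{1/\mu}u(y,h).
\]
If $k>W(x,\theta)$, there is $h\le\theta$ with $u(x,h)<c_*k'$, where $k':=(h/\theta)^{1/\mu}k$. Since $\varrho(k',h)=\varrho(k,\theta)=r$, Lemma~\ref{mass} gives
\[
\fint_{B_r(x)}u^q(y,0)\,dy+\int_0^h\PP_r(x,\tau)\,d\tau\le Ck'^q\le Ck^q .
\]
Let $v$ be as in \eqref{hyp}. Then $v\le Cu$. Moreover, $v(\cdot,\tau)\le C(\theta/h)^{1/\mu}u(\cdot,h')$ for $\tau\in(h,\theta)$ and $h'\in(h/2,h)$. Averaging over $h'$ we get
\[
\int_h^\theta\PP_r[v(\cdot,\tau)](x)\,d\tau\le C(\theta/h)^{1+\frac{p-1}\mu}k'^q=Ck^q .
\]
Thus \eqref{hyp} holds. Taking $\theta=1-t/2$ and $h=t/2$ in the definition of $W$, we obtain \eqref{bc}.

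If $\Lambda_{p-1}<0$, then \eqref{bc} gives $u(0,t)\ge ct^{1/\mu}$. Since $\varrho(ct^{1/\mu},t)\approx1$, Lemma~\ref{fwd}(a) at $(0,t)$ gives \eqref{harnack}.

It remains to treat $\Lambda_{p-1}=0$ and $t\le1$. Let $D:=D_0(1+|x|)$ with $D_0$ large. We apply Lemma~\ref{upfast} on $B_D\times[t/2,1]$, where the level is comparable to $D^{-sp/\mu}$. As $u(0,1)\ge1$, one of the following holds, with $c>0$ and $\eps\in(0,1)$ independent of $D_0$:
\[
\int_{t/2}^1\PP_D(0,\tau)\,d\tau\ge c,\qquad\text{or}\qquad u(z,t/2)\ge k_1:=D^{-(1-\eps)sp/\mu}\ \text{ for some }z\in B_D .
\]
In the first case Lemma~\ref{low} gives $u(x,1)\ge c$, and if $t<1$ then \eqref{bc} gives $u(x,t)\ge ct^{1/\mu}$. In the second case we apply Lemma~\ref{fwd}(c) at $(z,t/2)$, with intrinsic radius $r_1:=\varrho(k_1,t/2)=(t/2)^{1/sp}D^{1-\eps}$. This yields
\[
u^\mu(x,t)\ge ck_1^\mu\,\Psi^\mu(2D/r_1)\ge c\,tD^{-sp}\log(2+D/r_1)\ge c\,t(1+|x|)^{-sp}\log\frac{2+|x|}t .
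\]
In both cases \eqref{harnack} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Suppose that $u(x_1,t_1)\ge k$ with $x_1\in B_\varrho(x_o)$. Apply Theorem~\ref{main} in $B_{15\varrho}(x_1)$, with the origin of time at $t_1-k^\mu(\eps\varrho)^{sp}$ and with $\eps$ small. We get $u\ge ck$ in $B_{\eps\varrho}(x_1)\times[t_1,t_1+k^\mu(\eps\varrho)^{sp}]$. Repeating this boundedly many times along segments at time $t_1$ gives
\[
u\ge c_1k\qquad\text{in }B_\varrho(x_o)\times[t_1,t_1+c_1k^\mu\varrho^{sp}],
\]
provided the equation holds for $|t-t_1|\le Ck^\mu\varrho^{sp}$. With $k=u_o$ this gives $u\ge c_1u_o$ in $Q^+$, if $\mathfrak s\le c_1$. With $k=2u_o/c_1$ it shows that $u<k$ in $Q^-$, if $\mathfrak s\le c_1(2/c_1)^\mu$ and $\mathfrak a$ is large, since otherwise $u_o\ge2u_o$.

(ii) The last assertion is \eqref{harnack} with $x=x_o$, used in both time directions. For the first one, place the origin of time at $t_o-\mathfrak a\theta$, where $\mathfrak a\ge2$. Since $\HH\ge c$ on $[0,1]\times[\frac12,2]$, we have $u\ge c_2u_o$ in $Q^-\cup Q^+$. Suppose that $u(x,t)\ge k:=2u_o/c_2$ at a point of this cylinder. For large $\mathfrak a$ we have $\varrho(k,t)\ge\varrho$, and \eqref{harnack} at $(x,t)$ gives $u_o\ge c_2k=2u_o$, a contradiction.
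\end{proof}

\section{Sharpness of the Harnack profile}\label{s5}

In this section $K$ does not depend on time, and we prove Theorem~\ref{sharp}.

\medskip
\noindent\emph{Construction of the solution.} We use the implicit Euler scheme. Fix $U_0\in C_c^\infty(B_1)$ with $0\le U_0\le1$ and $U_0=1$ in $B_{1/2}$, and put $\mathcal F(v):=\frac1p\iint|v(x)-v(y)|^pK\,dx\,dy$. Given $h>0$, let $v_0:=U_0$, and let $v_n$ minimize the strictly convex, coercive functional
\[
h\mathcal F(v)+\int\Big(\frac{|v|^{q+1}}{q+1}-v_{n-1}^qv\Big)dx
\]
on $L^{q+1}(\R^N)$. Test the Euler--Lagrange equation with $(v_n)_-$, $(v_n-1)_+$, $\min\{v_n/\eps,1\}$ and $v_n-v_{n-1}$. We obtain $0\le v_n\le1$, $\int v_n^q\,dx\le\int U_0^q\,dx$ and
\[
\mathcal F(v_n)+\frac ch\big\|v_n^{\frac{q+1}2}-v_{n-1}^{\frac{q+1}2}\big\|_{L^2}^2\le\mathcal F(v_{n-1}).
\]
So the piecewise constant interpolants $v^h$ are bounded in $W^{s,p}_{\rm loc}$ uniformly in time. Moreover, the increments of $(v^h)^{(q+1)/2}$ in $L^2$ are bounded by $C(|t-t'|+h)^{1/2}$. By compact embedding and the Arzel\`a--Ascoli theorem, a subsequence converges in $L^{q+1}_{\rm loc}$, locally uniformly in time, to some $U\in C([0,\infty);L^{q+1}_{\rm loc})$.

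The quantities $|v^h(x)-v^h(y)|^{p-2}(v^h(x)-v^h(y))$ are bounded in $L^{p'}(K\,dx\,dy\,dt)$ on bounded time intervals. Along a further subsequence they converge almost everywhere, hence weakly. Therefore $U$ is a global solution, and
\begin{equation}\label{Uprop}
U(\cdot,0)=U_0,\qquad0\le U\le1,\qquad\int U^q(x,t)\,dx\le C .
\end{equation}

\medskip
\noindent\emph{The lower bound.} The argument for Lemma~\ref{fwd}(b), started from times that decrease to $0$, gives $U(0,1)\ge c$. Theorem~\ref{main} then yields the lower bound in \eqref{bar}.

\medskip
\noindent\emph{The upper bound.} If $U(x,t)=k>0$, then $U(\cdot,t)\ge ck$ in the ball of radius $\varrho(k,t)$ about $x$. By \eqref{rad} and \eqref{Uprop},
\begin{equation}\label{smooth}
U(x,t)\le C(1+t)^{-N/\Lambda_q}.
\end{equation}
Let $|x|\ge2$ and $U(x,t)>0$. Extended by zero to negative times, $U$ is a solution in $B_{|x|/2}(x)\times\R$. Apply Theorem~\ref{main} at $(x,t)$, with the origin of time at $-t$. The conclusion fails at $(x,-t/2)$, so either \eqref{room} or \eqref{tail} is violated. That is,
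\begin{equation}\label{alt}
\varrho(U(x,t),t)\ge c|x|\qquad\text{or}\qquad U^q(x,t)\le C\int_0^t\PP_{|x|}(0,\tau)\,d\tau .
\end{equation}

Let $\mu\le0$. By \eqref{smooth}, the first alternative is excluded when $|x|\ge D_1(1+t)^{q/\Lambda_q}$ with $D_1$ large. By \eqref{Uprop} and \eqref{smooth}, $\int U^{p-1}(y,\tau)\,dy\le C(1+\tau)^{N\mu/\Lambda_q}$, and $N\mu/\Lambda_q>-1$. Hence
\begin{equation}\label{far}
U^q(x,t)\le C\,t(1+t)^{N\mu/\Lambda_q}|x|^{-\dd}\qquad\text{for }|x|\ge D_1(1+t)^{q/\Lambda_q}.
\end{equation}
Together with \eqref{smooth}, this gives the upper bound in \eqref{bar}.

Let $\mu>0$. For $\xi\ge1$ and $\tau\le1$, direct integration gives
\[
\PP_\xi[\BB(|\cdot|,\tau)](0)\le C\begin{cases}
\tau^{N\mu/\Lambda_q}\,\xi^{-\dd},&\Lambda_{p-1}>0,\\
\tau^{(p-1)/\mu}\,\xi^{-\dd}\log^{q/\mu}(2+\xi\tau^{-q/\Lambda_q}),&\Lambda_{p-1}=0,\\
\tau^{(p-1)/\mu}\,\xi^{-spq/\mu},&\Lambda_{p-1}<0.
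\end{cases}
\]
In each case the integral over $\tau\in(0,1)$ is at most $C\Psi^q(\xi)$. Also $\xi^{-sp}\le C\Psi^\mu(\xi)$. By self-similarity, $W(x,t):=\BB(|x|,1+t)$ therefore satisfies
\[
t|x|^{-sp}\le CW^\mu(x,t),\qquad\int_0^t\PP_{|x|}[W(\cdot,\tau)](0)\,d\tau\le CW^q(x,t)\qquad\text{for }|x|\ge2(1+t)^{q/\Lambda_q}.
\]
For $\eps>0$ put $\Gamma:=\sup U/(W+\eps)$, which is finite. In the region just described, \eqref{alt} gives
\[
U^q\le CW^q+C\Gamma^{p-1}\big(W^q+t|x|^{-sp}\eps^{p-1}\big)\le C(1+\Gamma^{p-1})(W+\eps)^q .
\]
Elsewhere $U\le CW$ by \eqref{smooth}. Thus $\Gamma\le C$ uniformly in $\eps$, and \eqref{bar} follows.

\medskip
\noindent\emph{Choice of the points.} We take $x_o=|x_o|e_1$ and $x=(|x_o|+\xi\rho)e_1$, where $\rho:=\varrho(u_o,t_o)$.

If $\tau\ge1$, let $x_o=0$ and $t_o=1$. Then $u_o\approx\rho\approx1$, and \eqref{bar} gives $U(x,\tau)\le Cu_o\BB(\xi,\tau)$.

If $\tau<1$ and $\mu\le0$, let $t_o=1$ and $|x_o|=2^{q/\Lambda_q}D_1$. Again $u_o\approx\rho\approx1$, and \eqref{far} gives $U(x,\tau)\le Cu_o\tau^{1/q}\Psi(\xi)$.

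If $\tau<1$ and $\mu>0$, let $t=1$, $t_o=1/\tau$ and $|x_o|=t_o^{q/\Lambda_q}$. Then $\rho\approx|x_o|$, and \eqref{bar} gives $U(x,1)\le Cu_o\BB(1+\xi,\tau)$. When $\Lambda_{p-1}\ne0$, we have $\BB(1+\xi,\tau)\approx\tau^\gamma\Psi(\xi)$, as required. When $\Lambda_{p-1}=0$,
\[
\BB^\mu(1+\xi,\tau)\approx\tau(1+\xi)^{-sp}\log\frac{2+\xi}\tau,
\]
which corresponds to the second entry of the minimum in $\HH$. For the first entry, take instead $|x_o|=\tau^{-1}t_o^{q/\Lambda_q}$. Then
\[
\frac{U(x,1)}{u_o}\le C\,\frac{\BB(1/\tau,\tau)}{\BB(1/\tau,1)}\le C\tau^{1/\mu}.
\]
This completes the proof of Theorem~\ref{sharp}.\qed

\begin{remark}\label{rem:range}
The construction of $U$ does not use \eqref{range}. Let $\Lambda_q\le0$ and fix $t>0$ with $U(\cdot,t)\not\equiv0$. Suppose that, for some $c>0$, $U(\cdot,t)\ge ck$ in the ball of radius $c\varrho(k,t)$ about every point where $U(\cdot,t)=k>0$. Since $U\le1$, these radii are bounded below, so $U(\cdot,t)$ is positive everywhere. By \eqref{Uprop} it then takes arbitrarily small values $k$. For these values, \eqref{rad} gives
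\[
\int\min\{U(x,t),k\}^q\,dx\ge c\,k^{\Lambda_q/sp}t^{N/sp}\ge c\,t^{N/sp},
\]
while the left-hand side tends to $0$ with $k$. Hence even the equal-time inequality fails for global solutions outside the range \eqref{range}.
\end{remark}

\end{document}
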